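\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IR}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\cc}{\mathfrak c}
\newcommand{\dd}{\mathfrak d}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\Iso}{\mathrm{Iso}}

\title[Free sets in hereditarily Baire spaces]{Non-meager free sets for meager relations on hereditarily Baire spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
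By a theorem of Banakh and Zdomskyy, every meager binary relation on a Polish space has a nowhere meager free set. We show that neither completeness nor metrizability is needed. The conclusion holds, for countably many relations of arbitrary finite arities, on every hereditarily Baire I-favorable space of pointwise countable type and density at most $\cc$. This covers all separable metrizable hereditarily Baire spaces and all compact groups of weight at most $2^{\cc}$. If a measurable cardinal is consistent, none of the four hypotheses can be dropped in ZFC. We also characterize the metrizable hereditarily Baire spaces, of any weight, on which the conclusion holds.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we ask on which topological spaces every meager relation has a large free set. All spaces are Tychonoff. A \emph{relation} on a space $X$ is a set $E\subset X^n$, where $1\le n<\w$. It is called meager, closed or nowhere dense if it has this property in $X^n$. A set $F\subset X$ is \emph{$E$-free} if no $n$-tuple of pairwise distinct points of $F$ belongs to $E$. For a family $\E$ of relations, $F$ is \emph{$\E$-free} if it is $E$-free for all $E\in\E$. A set $F\subset X$ is \emph{nowhere meager} if $F\cap U$ is non-meager in $X$ for every non-empty open $U\subset X$.

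The Mycielski--Kuratowski Theorem \cite[19.1]{Ke} provides free Cantor sets for meager relations on perfect Polish spaces. Banakh and Zdomskyy \cite{BZ} proved that a meager binary relation on a Polish space has a nowhere meager free set. If the isolated points are not dense, this set can have any cardinality in $[\cof(\M),\cc]$. Medini, Repov\v s and Zdomskyy \cite{MRZ} extended the result to countable families of meager relations of arbitrary arities. They also obtained nowhere meager free sets for fewer than $\mathrm{add}(\M)$ relations and, under $\dd=\cof(\M)$, for fewer than $\cov(\M)$ relations. (See \cite{Bla} for these cardinals.)

In all these results the space is Polish. Some hypothesis on the space is needed: Komj\'ath \cite{Ko} and Kumar and Shelah \cite{KS} constructed models in which, for certain natural meager relations, some non-meager set has no non-meager free subset. Our first theorem shows that the Polish hypothesis can nevertheless be weakened considerably in ZFC.

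\begin{theorem}\label{main}
For a hereditarily Baire I-favorable space $X$ of pointwise countable type the following conditions are equivalent:
\begin{enumerate}
\item every countable family of meager relations on $X$ has a nowhere meager free set;
\item every nowhere dense relation $E\subset X^2$ has a dense free set;
\item $X$ has density $d(X)\le\cc$.
\end{enumerate}
\end{theorem}

Here a space $X$ is called
\begin{itemize}
\item \emph{hereditarily Baire} if all its closed subspaces are Baire;
\item of \emph{pointwise countable type} if each point lies in a compact set that has a countable base of neighborhoods in $X$;
\item \emph{I-favorable} if Player I has a winning strategy in the open-open game of Daniels, Kunen and Zhou \cite{DKZ}. In round $n\in\w$ of this game Player I chooses a non-empty open set and Player II chooses a non-empty open subset $B_n$ of it. Player I wins if $\bigcup_nB_n$ is dense in $X$.
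\end{itemize}
First-countable spaces are of pointwise countable type, and \v Cech-complete spaces have both of the first two properties. Spaces with a countable $\pi$-base are clearly I-favorable. We shall use the following results of \cite{DKZ}: I-favorable spaces are ccc, products of I-favorable spaces are I-favorable, and dyadic compacta are I-favorable.

\begin{corollary}\label{sep}
A separable metrizable space $X$ is hereditarily Baire if and only if every countable family of meager relations on every closed subspace of $X$ has a free set that is nowhere meager in that subspace.
\end{corollary}

The ``if'' part holds because a space with a nowhere meager subset is Baire. The ``only if'' part is a special case of Theorem~\ref{main}. It applies even to spaces containing no Cantor set, such as Bernstein sets. For instance, every dense hereditarily Baire subspace of $2^\w$ has a nowhere meager Turing independent subset. By \cite{KS}, a non-meager set consistently need not have any non-meager Turing independent subset.

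\begin{corollary}\label{dyadic}
A dyadic compact space, in particular a compact group, satisfies condition \textup{(1)} of Theorem~\ref{main} if and only if its weight is at most $2^{\cc}$.
\end{corollary}

Indeed, $w(X)\le 2^{d(X)}$ for regular spaces. Conversely, a dyadic compactum of weight at most $2^\cc$ is a continuous image of $\{0,1\}^{2^\cc}$, so it has density at most $\cc$ by the Hewitt--Marczewski--Pondiczery Theorem (see \cite{En}). Compact groups are dyadic by the Ivanovskij--Kuz'minov Theorem \cite[\S4.1]{AT}.

Non-separable metrizable spaces are not I-favorable, and for them the answer is different. If the set $\Iso(X)$ of isolated points is dense in $X$, then it is nowhere meager and free for all meager relations. Otherwise, let $\cov(X)$ be the least number of nowhere dense sets needed to cover some non-empty open subset of $X$.

\begin{theorem}\label{metr}
Let $X$ be a metrizable hereditarily Baire space in which $\Iso(X)$ is not dense. The following conditions are equivalent:
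\begin{enumerate}
\item every family of fewer than $\cov(X)$ meager relations on $X$ has a nowhere meager free set;
\item every meager relation $E\subset X^2$ has a nowhere meager free set;
\item every meager relation $E\subset X^2$ has a dense free set;
\item $X$ has weight $w(X)<\cov(X)$.
\end{enumerate}
If they hold, the free set in \textup{(1)} can be given any cardinality $\kappa\in[\cof(\M),\cc]$.
\end{theorem}

For each $X$ the bound in (1) is optimal, since unary relations that cover a non-empty open set have no dense free set. For completely metrizable $X$, condition (4) says that $X$ has a dense open locally separable subspace and $w(X)<\cov(\M)$; see Remark~\ref{complete}. Thus the conclusion of the Banakh--Zdomskyy Theorem fails for all non-separable Banach spaces. For the topological sum of $\w_1$ real lines it is equivalent to $\cov(\M)>\w_1$.

Theorems~\ref{main} and~\ref{metr} are proved in Sections~\ref{main:pf} and~\ref{metr:pf}. The next three examples concern the three hypotheses of Theorem~\ref{main}. In each of them the space is separable and satisfies the other two hypotheses.

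\begin{example}\label{ex1}
There are a separable compact space $X$ and a meager relation $E\subset X^2$ such that all $E$-free sets are meager.
\end{example}

\begin{proof}
The Hechler poset consists of the pairs $(s,f)\in\w^{<\w}\times\w^\w$, where $(t,g)\le(s,f)$ if $t\supset s$, $g\ge f$, and $t(n)\ge f(n)$ for $|s|\le n<|t|$. It is $\sigma$-centered and atomless, so the Stone space $X$ of its completion is separable and has no isolated points. Let $[s,f]\subset X$ be the clopen set determined by $(s,f)$. The points $x$ that lie in sets $[s,f]$ with arbitrarily long $s$ form a dense $G_\delta$-set $G$. For $x\in G$ the union of these $s$ is a function $f_x\in\w^\w$. Put
$$E=\{(x,y)\in G^2:\exists m\;\forall n\ge m\;\;f_x(n)\le f_y(n)\}.$$
Given $m$, any two conditions can be extended so that the first stem exceeds the second at some $n\ge m$. Hence $E$ is meager. For $x\in G$ the section $\{y:(x,y)\in E\}$ contains the comeager set $G\cap\bigcup\{[s,f]:f\ge f_x\}$. So an $E$-free set that meets $G$ is meager, and a set that misses $G$ is meager too.
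\end{proof}

Komj\'ath \cite{Ko} proved that if a measurable cardinal is consistent, then so is the statement
\begin{itemize}
\item[(K)] there is a non-meager set $A\subset\IR$ such that the graph of every function $A\to A$ is meager in $\IR^2$.
\end{itemize}
The second example is a reformulation of his result.

\begin{example}\label{ex2}
Under (K) there are a non-empty separable metrizable Baire space $Z$ and a nowhere dense relation $E\subset Z^2$ such that all $E$-free sets are meager.
\end{example}

\begin{proof}
Choose an open interval $J$ in which $A$ is nowhere meager. By the Kuratowski--Ulam Theorem, $Z=(A\cap J)^2$ is nowhere meager in $J^2$, and hence Baire. Let $E$ consist of the pairs of points of $Z$ with the same first coordinate. An $E$-free set lies in the graph of a function $A\to A$. So it is meager in $J^2$, and therefore in the dense subspace $Z$.
\end{proof}

\begin{example}\label{ex3}
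Under (K) there are a non-empty hereditarily Baire space $X$ with a countable $\pi$-base and a nowhere dense relation $E\subset X^2$ such that all $E$-free sets are meager.
\end{example}

\begin{proof}
We use van Douwen's theorem on remote points \cite{vD}: if $T$ has a countable $\pi$-base, then every non-empty $G_\delta$-subset of $\beta T$ disjoint from $T$ contains a point lying in the closure of no nowhere dense subset of $T$.

Take $Z$ and $E$ from Example~\ref{ex2}. For $z\in Z$ apply this theorem to $T=Z\setminus\{z\}$ and to the zero set in $\beta T$ of the extension of the distance to $z$. The traces on $T$ of the neighborhoods of the resulting point generate a filter of regular open subsets of $Z$. Extend it to an ultrafilter $p_z$ of regular open sets. Then $p_z$ converges to $z$, and for each nowhere dense $N\subset Z$ there is $U\in p_z$ with $\overline U\cap N\subset\{z\}$.

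Let $X$ be the set $Z$ with the topology induced by the injection $z\mapsto p_z$ into the Stone space of the regular open algebra of $Z$. The basic sets $U^*=\{z:U\in p_z\}$ satisfy $U\subset U^*\subset\overline U$. So the non-empty open subsets of $Z$ form a $\pi$-base of $X$. Consequently $X$ and $Z$ have the same nowhere dense sets, and so do their squares. It remains to check that the Baire space $X$ is hereditarily Baire. By the choice of $p_z$, nowhere dense subsets of $X$ are discrete. Hence a closed set $C\subset X$ with interior $V$ has the dense open Baire subspace $V\cup(C\setminus\mathrm{cl}_XV)$.
\end{proof}

\begin{remark}
We do not know whether ``countable'' in Theorem~\ref{main} can be replaced by ``of size less than $\cov(X)$'', as in Theorem~\ref{metr}. We also do not claim that the free sets are themselves hereditarily Baire. For Polish spaces such free sets are constructed in \cite{MRZ} under additional set-theoretic assumptions.
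\end{remark}

\section{Some auxiliary results}\label{aux}

The plan is to find a small dense free set and then add all points that are very well approximated by it along an ultrafilter. Lemmas~\ref{adm} and~\ref{free} ensure freeness, and Proposition~\ref{key} shows that the enlarged set is nowhere meager.

The first lemma is the usual Kuratowski--Ulam argument, in a form close to that of \cite[\S5]{MRZ}. Let $\E$ be a family of closed nowhere dense relations on a space $Y$. Call a set $A\subset Y$ \emph{$\E$-admissible} if for every $E\in\E$ with $E\subset Y^n$, every $J\subset n$ and every injection $a:J\to A$, the section
$$E_a=\{z\in Y^{n\setminus J}:a\cup z\in E\}$$
is nowhere dense in $Y^{n\setminus J}$. For $J=n$ the space $Y^{n\setminus J}$ is a singleton and the condition says that $a\notin E$. So admissible sets are $\E$-free. The empty set is admissible, and so is the union of a chain of admissible sets.

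\begin{lemma}\label{adm}
If $A\subset Y$ is $\E$-admissible, then the set of all $y\in Y$ for which $A\cup\{y\}$ is not $\E$-admissible is covered by at most $\max\{\w,|A|,|\E|,w(Y)\}$ nowhere dense sets.
\end{lemma}

\begin{proof}
Sections of closed relations are closed. So if $A\cup\{y\}$ is not admissible, there are $E,n,J,a$ as above, a coordinate $j\in n\setminus J$ and a non-empty basic open set $B\subset Y^{n\setminus(J\cup\{j\})}$ such that $\{y\}\times B\subset E_a$. For fixed $E,J,a,j,B$ the set of such $y$ is closed, and its interior is empty because $E_a$ is nowhere dense. The number of choices of $E,J,a,j,B$ is at most the stated cardinal.
\end{proof}

Let $(Y,\rho)$ be a metric space. For each non-empty countable set $D\subset Y$ fix an increasing sequence $(D_n)_{n\in\w}$ of non-empty finite sets with union $D$. Given a sequence $\e=(\e_n)_{n\in\w}$ of positive reals and a free ultrafilter $\U$ on $\w$, put
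$$L(D,\e,\U)=\big\{y\in Y:\{n\in\w:\rho(y,D_n)<\e_n\}\in\U\big\}.$$
Note that $D\subset L(D,\e,\U)$.

\begin{lemma}\label{free}
Let $\E$ be a family of closed relations on a metric space $Y$, and let $D^i$, $i\in I$, be non-empty countable subsets of $Y$ whose union is $\E$-free. If $|\E|<\dd$ and $|I|<\dd$, then there are $\e$ and $\U$ such that $\bigcup_{i\in I}L(D^i,\e,\U)$ is $\E$-free.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of pairs $s=(\E_s,I_s)$ of finite sets $\E_s\subset\E$ and $I_s\subset I$, directed by coordinatewise inclusion. For $s\in\Sigma$ and $n\in\w$ let $g_s(n)$ be the least $g\in\w$ with the following property: if $E\in\E_s$, $E\subset Y^k$, and $a_1,\dots,a_k\in\bigcup_{i\in I_s}D^i_n$ are pairwise distinct, then the product of the open $2^{-g}$-balls around $a_1,\dots,a_k$ misses $E$. Such a $g$ exists, since there are finitely many tuples to consider and each lies outside the corresponding closed set $E$. Clearly $s\le t$ implies $g_s\le g_t$.

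Since $|\Sigma|<\dd$, there is $h\in\w^\w$ such that $h(n)\ge n$ for all $n$ and each set $Z_s=\{n:g_s(n)\le h(n)\}$ is infinite. The family $\{Z_s:s\in\Sigma\}$ is directed downwards, so it is contained in a free ultrafilter $\U$. Put $\e_n=2^{-h(n)}$.

Take $E\in\E$, $E\subset Y^k$, and pairwise distinct points $y_j\in L(D^{i_j},\e,\U)$, $1\le j\le k$. Let $s=(\{E\},\{i_1,\dots,i_k\})$. There are infinitely many $n\in Z_s$ such that $\rho(y_j,D^{i_j}_n)<\e_n$ for all $j$. Choose one so large that $2\e_n<\rho(y_j,y_l)$ whenever $j\ne l$, and pick $a_j\in D^{i_j}_n$ with $\rho(y_j,a_j)<\e_n$. The points $a_j$ are pairwise distinct and $\e_n\le2^{-g_s(n)}$. Hence $(y_1,\dots,y_k)\notin E$.
\end{proof}

In non-metrizable spaces points will be replaced by certain compact sets. By an \emph{anchor} in a space $X$ we mean a non-empty compact set $K\subset X$ with a countable base of neighborhoods. For each anchor fix a decreasing base $(O_n(K))_{n\in\w}$ of open neighborhoods. Then $K=\bigcap_n\overline{O_n(K)}$, and a closed set that meets every $O_n(K)$ meets $K$. The following facts are standard.

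\begin{lemma}\label{anchor}
Let $X$ be a space of pointwise countable type.
\begin{enumerate}
\item Every non-empty $G_\delta$-subset of $X$ contains an anchor.
\item If $d(X)\le\cc$, then some set $S\subset X$ of size at most $\cc$ meets every anchor.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x\in\bigcap_nG_n$ with all $G_n$ open, and take an anchor $K\ni x$. Choose open sets $V_n\ni x$ with $\overline{V_{n+1}}\subset V_n\cap G_n\cap O_n(K)$. Then $K'=\bigcap_nV_n=\bigcap_n\overline{V_n}$ is a non-empty compact subset of $K\cap\bigcap_nG_n$. If $W\supset K'$ is open, the compact set $K\setminus W$ misses some $\overline{V_n}$. Hence $O_m(K)\subset W\cup(X\setminus\overline{V_n})$ for some $m$, and $V_k\subset W$ for $k>\max\{m,n\}$. So $K'$ is an anchor.

(2) Let $S_0$ be a dense set of size at most $\cc$. Form $S$ by choosing one cluster point of each sequence in $S_0$ that has a cluster point. Given an anchor $K$, pick $x_n\in S_0\cap O_n(K)$. The closed sets $C_m=\overline{\{x_n:n\ge m\}}$ all meet the compact set $K$, so $\bigcap_mC_m\neq\emptyset$. Also $\bigcap_mC_m\subset K$. Thus the chosen cluster point of $(x_n)$ lies in $S\cap K$.
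\end{proof}

The next proposition is the main step in both proofs. Its construction is a Hurewicz-type scheme (compare \cite[\S21.F]{Ke} and \cite{MZ}). The idea of combining an ultrafilter with an almost disjoint family comes from \cite{BZ}.

\begin{proposition}\label{key}
Let $X$ be a hereditarily Baire space of pointwise countable type, let $S\subset X$ meet every anchor, and let $\pi:X\to Y$ be a continuous map to a metric space. Let $L=L(D,\e,\U)\subset Y$ be as above. Suppose that $O\subset X$ is a non-empty open set such that $O\cap\pi^{-1}[D]$ is dense in $O$ and $\pi$ is not constant on any non-empty open subset of $O$. Then for every meager set $N\subset X$ there is a countable set $Q\subset S$ such that
$$\overline Q\subset O,\qquad \pi[\overline Q\cap N]\subset D\qquad\text{and}\qquad |\pi[\overline Q]\cap L|\ge\cc.$$
\end{proposition}

\begin{proof}
Cover $N$ by an increasing sequence $(N_k)_{k\in\w}$ of closed nowhere dense sets. Put $W_n=\{y\in Y:\rho(y,D_n)<\e_n\}$. We construct integers $m_0<m_1<\cdots$ and, for $s\in2^{<\w}$, points $d_s\in D_{m_{|s|}}$, open sets $U_s\subset O$ and anchors $K_s\subset U_s\cap\pi^{-1}(d_s)$. For $s\in2^k$ and $i\in2$ we require that
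\begin{itemize}
\item[(a)] $K_{s0}=K_s$;
\item[(b)] $\overline{U_{si}}\subset U_s\cap O_{k+1}(K_{si})$;
\item[(c)] $\pi[U_{s0}]\cap\pi[U_{s1}]=\emptyset$;
\item[(d)] $U_{s1}\cap N_k=\emptyset$;
\item[(e)] $\pi[U_{s0}]\subset W_n$ whenever $m_k\le n<m_{k+1}$.
\end{itemize}

Start with $U_\emptyset=O$, a point $d_\emptyset\in D\cap\pi[O]$, an integer $m_0$ with $d_\emptyset\in D_{m_0}$, and an anchor $K_\emptyset$ in the $G_\delta$-set $O\cap\pi^{-1}(d_\emptyset)$. Suppose that level $k$ has been constructed. For $s\in2^k$ the open set $V_s=U_s\setminus(N_k\cup\pi^{-1}(d_s))$ is non-empty. Choose $d_{s1}\in D\cap\pi[V_s]$ and, by Lemma~\ref{anchor}(1), an anchor $K_{s1}\subset V_s\cap\pi^{-1}(d_{s1})$. Put $d_{s0}=d_s$ and $K_{s0}=K_s$. Next choose $m_{k+1}>m_k$ so that $d_t\in D_{m_{k+1}}$ for all $t\in2^{k+1}$. We have $d_{s0}\ne d_{s1}$, and $d_{s0}\in D_{m_k}\subset W_n$ for all $n\ge m_k$. Therefore (b)--(e) hold for sufficiently small neighborhoods $U_{si}$ of the compact sets $K_{si}$. This completes the construction.

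Pick $q_s\in S\cap K_s$ and put $Q=\{q_s:s\in2^{<\w}\}$. By (a) and (b), $Q\subset\bigcup_{t\in2^{k+1}}U_t$, and hence $\overline Q\subset\bigcup_{s\in2^k}U_s\subset O$, for every $k$. By (b) and (c), the sets $U_s$ of one level have pairwise disjoint images under $\pi$. So each $x\in\overline Q$ determines a unique branch $z_x\in2^\w$ with $x\in\bigcap_kU_{z_x\uhr k}$, and points with different branches have different images under $\pi$.

If $z_x=s000\dots$, then $x\in K_s$ by (a) and (b), so $\pi(x)\in D$. If $z_x$ takes the value $1$ infinitely often, then $x\notin N$ by (d). Thus $\pi[\overline Q\cap N]\subset D$. Since $X$ need not be complete, a given branch need not come from any point. The hereditary Baire property supplies enough branches that do.

\begin{lemma}\label{branch}
For every infinite set $A\subset\w$ there is $x\in\overline Q$ such that $z_x^{-1}(1)$ is an infinite subset of $A$.
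\end{lemma}

\begin{proof}
Let $T=\{s\in2^{<\w}:s^{-1}(1)\subset A\}$ and $C=\overline{\{q_s:s\in T\}}$. As above, $C\subset\bigcup_{s\in T\cap2^k}U_s$ for each $k$. So $z_x^{-1}(1)\subset A$ for all $x\in C$. Anchors are compact, so Zorn's Lemma gives a minimal closed set $P\subset C$ that meets $K_s$ for every $s\in T$.

Fix $t\in T$. We claim that $P'=\overline{P\setminus K_t}$ also meets $K_s$ for every $s\in T$. For $k\in A$ with $k>\max\{|s|,|t|\}$, extend $s$ by zeros to length $k$ and then append $1$. This gives $r\in T\cap2^{k+1}$, and $K_r\subset U_{r\uhr k}\subset O_k(K_s)$. Moreover $K_t=K_{t'}$, where $t'\in2^{k+1}$ is the extension of $t$ by zeros. Since $t'\ne r$, we have $K_r\cap K_t=\emptyset$. So $\emptyset\ne P\cap K_r\subset P'\cap O_k(K_s)$. As $k$ can be arbitrarily large and $P'$ is closed, $P'$ meets $K_s$.

By minimality $P'=P$, that is, $P\cap K_t$ is nowhere dense in $P$. The non-empty closed set $P$ is a Baire space, so there is $x\in P\setminus\bigcup_{t\in T}K_t$. All initial segments of $z_x$ lie in $T$, and hence $z_x$ is not eventually zero.
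\end{proof}

Fix an almost disjoint family $\mathcal A$ of $\cc$ infinite subsets of $\w$. For $A\in\mathcal A$ let $x_A\in\overline Q$ be given by Lemma~\ref{branch}. These points have pairwise different branches, so the points $\pi(x_A)$ are pairwise different. The sets $M_A=\bigcup_{k\in A}[m_k,m_{k+1})$ are almost disjoint, so at most one of them belongs to $\U$. By (e), $\pi(x_A)\in W_n$ for all $n\ge m_0$ outside $M_A$. Hence $\pi(x_A)\in L$ whenever $M_A\notin\U$. Proposition~\ref{key} is proved.
\end{proof}

The last lemma transfers relations from an I-favorable space to a metrizable one. It uses the closing-off method by which Kucharski and Plewik \cite{KP} represent I-favorable spaces through skeletal maps.

\begin{lemma}\label{factor}
Let $\E$ be a countable family of closed nowhere dense relations on a non-empty I-favorable space $X$. Then there is a continuous surjection $\pi:X\to Y$ onto a separable metrizable space such that
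\begin{enumerate}
\item preimages of nowhere dense sets under $\pi$ are nowhere dense;
\item for each $E\in\E$, $E\subset X^n$, the image of $E$ under the product map $\pi^n:X^n\to Y^n$ is nowhere dense;
\item $\pi$ is injective on $\Iso(X)$ and is not constant on any non-empty open set disjoint from $\Iso(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\E$ contains the closed nowhere dense relation $\Delta=\{(x,x):x\in X\setminus\Iso(X)\}$. All finite powers of $X$ are ccc. So $\Iso(X)$ is countable, and for each $E\in\E$, $E\subset X^n$, there is a countable family $\mathcal B_E$ of products of $n$ non-empty cozero sets whose union is dense in $X^n$ and misses $E$.

Let $\sigma$ be a winning strategy of Player I, regarded as a function of the previous moves of Player II. Shrinking the moves of Player I only restricts Player II, so we may assume that the values of $\sigma$ are cozero sets.

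For $\Phi\subset C(X)$ let $\mathcal P_\Phi$ be the family of non-empty finite intersections of sets $f^{-1}[J]$, where $f\in\Phi$ and $J$ is an open interval with rational endpoints. Every cozero set has the form $f^{-1}[(0,2)]$ for some $f\in C(X)$. Hence, closing off in $\w$ steps, we find a countable $\Phi$ such that $\mathcal P=\mathcal P_\Phi$ contains
\begin{itemize}
\item $\{x\}$ for each $x\in\Iso(X)$;
\item all sides of the boxes in $\bigcup_{E\in\E}\mathcal B_E$;
\item the value of $\sigma$ at each finite legal sequence of members of $\mathcal P$.
\end{itemize}
Let $\pi=(f)_{f\in\Phi}:X\to\IR^\Phi$ and $Y=\pi[X]$. Then $\mathcal P$ consists of the preimages of the members of a base of $Y$.

If $G\subset Y$ is open and dense, then each member of $\mathcal P$ contains a member of $\mathcal P$ lying in $\pi^{-1}[G]$. So Player II can play against $\sigma$ using only such sets. As $\sigma$ is winning, $\pi^{-1}[G]$ is dense. This proves (1).

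The set $\bigcup\mathcal B_E$ is the preimage under $\pi^n$ of an open subset of $Y^n$. This subset is dense and misses $\pi^n[E]$, which proves (2).

The first part of (3) is clear. Suppose that $\pi$ is constant on a non-empty open set $V\subset X\setminus\Iso(X)$. Then $V^2$ meets some box in $\mathcal B_\Delta$. This box is a preimage under $\pi^2$, so it contains $V^2$. But then it meets $\Delta$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{main:pf}

We may assume that $X\ne\emptyset$. The implication $(1)\Rightarrow(2)$ holds because nowhere meager sets are dense.

\smallskip
$(2)\Rightarrow(3)$. Take $\pi:X\to Y$ from Lemma~\ref{factor}, applied to the empty family, and put $X'=X\setminus\overline{\Iso(X)}$. The relation
$$E=\{(x,y)\in X'\times X':\pi(x)=\pi(y)\}$$
is closed in $X'\times X'$ and has empty interior by Lemma~\ref{factor}(3). So it is nowhere dense. If $F$ is a dense $E$-free set, then $|F\cap X'|\le|Y|\le\cc$. Hence $\Iso(X)\cup(F\cap X')$ is a dense subset of $X$ of size at most $\cc$.

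\smallskip
$(3)\Rightarrow(1)$. Let $\E$ be a countable family of meager relations on $X$. Each of them is covered by countably many closed nowhere dense relations, so we may assume that the members of $\E$ are closed and nowhere dense. Take $\pi:X\to Y$ from Lemma~\ref{factor} and fix a compatible metric on $Y$. Let $\E'$ consist of the closures of the images $\pi^n[E]$ of the relations $E\in\E$. This is a countable family of closed nowhere dense relations on $Y$.

First we find a countable $\E'$-free set $D\subset Y$ such that $\pi^{-1}[D]$ is dense in $X$. Let $\sigma$ be a winning strategy of Player I. Enumerate $\w^{<\w}$ in type $\w$ so that each sequence comes after its proper initial segments. Along this enumeration we choose points $y_s\in Y$, anchors $H_s\subset\pi^{-1}(y_s)$ and open sets $B_{sn}\subset X$, $n\in\w$. We keep the set of chosen points $\E'$-admissible.

At step $s$ put $V_s=\sigma(B_{s\uhr1},\dots,B_{s\uhr|s|})$; for $s=\emptyset$ this is the first move of Player I. By Lemma~\ref{adm}, the points of $Y$ whose addition would destroy admissibility form a meager set. Its preimage is meager in the Baire space $X$ by Lemma~\ref{factor}(1). So we can choose $y_s\in\pi[V_s]$ preserving admissibility. By Lemma~\ref{anchor}(1) there is an anchor $H_s\subset V_s\cap\pi^{-1}(y_s)$. Put $B_{sn}=V_s\cap O_n(H_s)$. Each of these sets is a legal reply of Player II to $V_s$.

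The set $D=\{y_s:s\in\w^{<\w}\}$ is admissible, and hence $\E'$-free. Suppose that $\pi^{-1}[D]$ is not dense. By regularity there is a non-empty open set $V$ whose closure misses every $H_s$. Then for each $s$ there is $n$ with $B_{sn}\cap V=\emptyset$. Making such choices in succession, Player II defeats $\sigma$. This contradiction shows that $\pi^{-1}[D]$ is dense. In particular, $\pi[\Iso(X)]\subset D$.

By Lemma~\ref{free} there are $\e$ and $\U$ such that $L=L(D,\e,\U)$ is $\E'$-free. By Lemma~\ref{anchor}(2) some set $S\subset X$ of size at most $\cc$ meets every anchor. There are at most $\cc$ countable sets $Q\subset S$ with $|\pi[\overline Q]\cap L|\ge\cc$. List them as $(Q_\alpha)_{\alpha<\lambda}$, where $\lambda\le\cc$, and recursively choose $x_\alpha\in\overline{Q_\alpha}$ such that
$$\pi(x_\alpha)\in L\setminus\big(D\cup\{\pi(x_\beta):\beta<\alpha\}\big).$$
Put $F=\Iso(X)\cup\{x_\alpha:\alpha<\lambda\}$. The map $\pi$ sends $F$ injectively into the $\E'$-free set $L$, so $F$ is $\E$-free.

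It remains to show that $F\cap O\not\subset N$ for every non-empty open set $O\subset X$ and every meager set $N\subset X$. This is clear if $O$ contains an isolated point. Otherwise Proposition~\ref{key} applies to $O$ by Lemma~\ref{factor}(3). It gives $\alpha<\lambda$ with $\overline{Q_\alpha}\subset O$ and $\pi[\overline{Q_\alpha}\cap N]\subset D$. Since $\pi(x_\alpha)\notin D$, we get $x_\alpha\in(F\cap O)\setminus N$. \qed

\section{Proof of Theorem~\ref{metr}}\label{metr:pf}

Fix a compatible metric on $X$. Since $X$ is Baire, $\cov(X)$ is uncountable, and the implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear.

\smallskip
$(3)\Rightarrow(4)$. Suppose that $\lambda=\cov(X)\le w(X)$. Cover a non-empty open set $O$ by nowhere dense sets $N_\alpha$, $\alpha<\lambda$. Take a base $\bigcup_{n\in\w}\mathcal B_n$ of $X$ in which each $\mathcal B_n$ is a disjoint family of non-empty open sets. Choose pairwise distinct members $V_\alpha$, $\alpha<\lambda$, of this base and put
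$$E_n=\bigcup\{N_\alpha\times V_\alpha:\alpha<\lambda,\ V_\alpha\in\mathcal B_n\},\qquad E=\bigcup_{n\in\w}E_n.$$
If an open box $U\times V$ meets $E_n$, then $V$ meets some $V_\alpha\in\mathcal B_n$, and the non-empty open box $(U\setminus\overline{N_\alpha})\times(V\cap V_\alpha)$ misses $E_n$. So each $E_n$ is nowhere dense and $E$ is meager.

Let $F\subset X$ be dense. Pick $x\in F\cap O$ and $\alpha<\lambda$ with $x\in N_\alpha$, and then pick $y\in F\cap(V_\alpha\setminus\overline{N_\alpha})$. We have $x\ne y$ and $(x,y)\in E$. Thus no dense set is $E$-free.

\smallskip
$(4)\Rightarrow(1)$. First we show that each non-empty open set $O\subset X$ has a non-empty separable open subset. This uses the fact, going back to \v St\v ep\'anek and Vop\v enka \cite{SV}, that a nowhere separable metric space is a union of $\w_1$ nowhere dense sets. We include the argument.

Suppose that $O$ has no such subset. For $n\in\w$ let $\mathcal V_n$ be a maximal disjoint family of non-empty open subsets of $O$ of diameter less than $2^{-n}$. Each $V\in\mathcal V_n$ is non-separable, so it contains pairwise disjoint non-empty open sets $V^\alpha$, $\alpha<\w_1$. Put $G_\alpha=\bigcup_n\bigcup_{V\in\mathcal V_n}V^\alpha$. Every non-empty open subset of $O$ contains a member of some $\mathcal V_n$, so $G_\alpha$ is dense in $O$. Each point belongs to only countably many $G_\alpha$. Hence the nowhere dense sets $O\setminus G_\alpha$ cover $O$. This gives $\cov(X)\le\w_1\le w(X)$, contrary to (4).

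Consequently there is a disjoint family $(X_i)_{i\in I}$ of non-empty separable open sets with dense union, such that each $X_i$ is either a singleton or has no isolated points. Clearly $|I|\le w(X)$. Since $\Iso(X)$ is not dense, some $X_i$ has no isolated points. Its completion is a perfect Polish space, which is covered by $\cov(\M)$ nowhere dense sets. Taking their traces on $X_i$, we obtain
$$w(X)<\cov(X)\le\cov(\M)\le\dd\le\cof(\M).$$

Let $\E$ be a family of fewer than $\cov(X)$ meager relations on $X$. As $\cov(X)>\w$, we may assume that they are closed and nowhere dense. Enumerate a base of non-empty open sets in type $w(X)$, and recursively choose a point in each of them, keeping the set of chosen points $\E$-admissible. Lemma~\ref{adm} allows this because $\max\{\w,|\E|,w(X)\}<\cov(X)$. We obtain a dense $\E$-free set $A$.

For $i\in I$ choose a countable set $D^i\subset A\cap X_i$ that is dense in $X_i$. By Lemma~\ref{free} there are $\e$ and $\U$ such that
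$$F=\bigcup_{i\in I}L(D^i,\e,\U)$$
is $\E$-free. It contains $\Iso(X)$. Suppose that $X_i$ has no isolated points, $O\subset X_i$ is non-empty and open, and $N\subset X$ is meager. Apply Proposition~\ref{key} with $Y=S=X$, the identity map $\pi$, and $D=D^i$. Since $D^i$ is countable, it yields
\begin{equation}\tag{$*$}
|(F\cap O)\setminus N|\ge\cc.
\end{equation}
Therefore $F$ is nowhere meager and $|F|\ge\cc$. This proves (1).

Finally, let $\kappa\in[\cof(\M),\cc]$. Each $X_i$ without isolated points is dense in a perfect Polish space, so its ideal of meager sets has a cofinal family $\mathcal N_i$ of size at most $\cof(\M)$. For each such $i$, each non-empty member $O$ of a fixed countable base of $X_i$, and each $N\in\mathcal N_i$, use $(*)$ to choose a point of $(F\cap O)\setminus N$. Together with $\Iso(X)$ these points form a nowhere meager set $F_0\subset F$ of size at most $\cof(\M)$. Any set of size $\kappa$ between $F_0$ and $F$ is nowhere meager and $\E$-free. \qed

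\begin{remark}\label{complete}
The proof shows that condition (4) implies that $X$ has a dense open locally separable subspace and that $w(X)<\cov(\M)$. For completely metrizable $X$ the converse also holds. Indeed, if $X$ has such a subspace, then every non-empty open set covered by nowhere dense sets contains a non-empty open perfect Polish subspace. Hence $\cov(X)\ge\cov(\M)$.
\end{remark}

\end{document}
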